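\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dark Matter Symmetry from the Number of Generations
in Scotogenic $U(1)_{B-L}$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singlet fermions that cancel the anomalies of a gauged
$B-L$ symmetry can be the common origin of Majorana neutrino mass and dark
matter. Suppose that they are all massive and carry, up to sign, one non-zero
charge under a remnant $Z_N$. We prove that the unit of $B-L$ breaking is
$1/p$ for an integer $p$, and that a model exists if and only if $3p$ is
divisible by $N$ for odd $N$, or by $2N$ for even $N$. No bound on the number
of fields or on their charges is assumed. With integer Higgs charges, three
generations therefore force the symmetry to be $Z_3$, while a $Z_2$ with one
Higgs singlet needs at least 24 fermions. We then find the smallest models
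with one Higgs singlet. A unique six-fermion spectrum gives a renormalisable
model with three new scalar multiplets, the least possible number. A chiral
spectrum needs ten fermions, and there are exactly three in which all ten mix.
Each admits either fermion or scalar dark matter with the same renormalisable
Lagrangian. One of them, like the six-fermion model, predicts a massless
neutrino at one loop.
\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments have established that at least two neutrinos are
massive \cite{nufit}, and cosmological data fix the abundance of dark matter
(DM) at $\Omega_{\rm DM}h^2\simeq0.12$ \cite{planck}. The Standard Model (SM)
accounts for neither. Scotogenic models \cite{scoto} explain both by placing
the DM particle in a loop that generates neutrino mass. In their simplest form,
both the new fermions and the symmetry stabilising DM are put in by hand.

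Gauging $U(1)_{B-L}$ can supply both, since its anomalies demand new fermions
and its breaking can leave a discrete gauge symmetry \cite{kw}. Nanda and Borah
\cite{nb} built such a model from four fermions with fractional charges found
in \cite{pry}. All four enter the neutrino mass loop, and the lightest neutrino
is massless. Their model has two Higgs singlets and two inert doublets. For
scalar DM they use a second model, in which one fermion is massless at the
renormalisable level.

Other $B-L$ models \cite{mppz,no,gmv} use integer charges and leave some of the
new fermions outside the loop. The recent one in \cite{gmv} has five new scalar
multiplets. Remnants $Z_{2n}$ of $B-L$ were studied in \cite{ccps}. The $U(1)$
anomaly equations have a known general solution \cite{cdf}, but it does not say
which spectra can become massive. That question has been approached by computer
scans over bounded charges, for a dark $U(1)$ \cite{wong,bcv} and for Dirac
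neutrinos \cite{bcr}. The Majorana models of \cite{wong,bcv} have one Higgs
singlet, but only some of their fermions run in the loop. There are also
catalogues of scotogenic models with few multiplets, for a gauged $U(1)$
\cite{dkz} and for $Z_N$ with $3\le N\le8$ \cite{yz}.

Here we give a necessary and sufficient condition for a common origin of the
kind proposed in \cite{nb}, for any number of singlet fermions with any rational
charges. It ties the DM symmetry to the number of generations. It also leads to
models with one Higgs singlet in which every new fermion enters the loop. To our
knowledge the condition and these models are new. A different link between
discrete anomalies and three families, through topological order, is proposed
in \cite{wang}.

Section \ref{sec:bl} derives the condition. Sections \ref{sec:min} and
\ref{sec:chiral} classify and construct the smallest models. Sections
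\ref{sec:dm} and \ref{sec:dd} give analytic estimates of the relic abundance
and of direct detection, and section \ref{sec:end} concludes.

\section{Gauged $B-L$ Symmetry}
\label{sec:bl}

We take an odd number $N_g$ of SM generations and add $n$ left-handed SM
singlets with rational $B-L$ charges $q_a$. A right-handed field of charge $-q$
counts as a left-handed one of charge $q$. The gravitational and cubic anomalies
cancel when
\begin{equation}
\sum_a q_a=N_g,\qquad \sum_a q_a^3=N_g .
\label{anom}
\end{equation}
For $N_g=3$ the familiar solutions are $(1,1,1)$, $(4,4,-5)$ \cite{mp} and
$(\frac43,\frac13,\frac23,\frac23)$ \cite{pry}.

The SM Higgs doublet $H$ is neutral under $B-L$. The charges of the other
scalars with a vacuum expectation value (vev) generate a lattice $s\mathbb Z$,
with $s>0$. Our first requirement is that Majorana neutrino masses be allowed:
\begin{itemize}
\item[(i)] $k=2/s$ is an integer.
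\end{itemize}
To a field of charge $Q$ we assign the \emph{dark charge}
\begin{equation}
d=(Q+F)/s \pmod 1 ,
\end{equation}
where $F=0$ for bosons and $F=1$ for fermions. It is conserved, because
$e^{2\pi i d}=e^{2\pi iQ/s}(-1)^{kF}$ leaves all vevs invariant. Leptons and $H$
have $d=0$, and on quarks this transformation is an element of the centre of
$SU(3)_c$. The lightest colourless particle with $d\neq0$ is therefore stable.
We call fields with $d\ne0$ dark. The other two requirements are:
\begin{itemize}
\item[(ii)] every new fermion is dark and massive;
\item[(iii)] all new fermions have the same dark charge up to sign.
\end{itemize}
Condition (ii) forbids mixing with the neutrinos to all orders. Condition (iii)
expresses the common origin. A single dark charge circulates in a one-loop
neutrino mass diagram \cite{fps}, so (iii) holds whenever all the new fermions
mix into the fermion line of one diagram. It is also necessary if each of them
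is to decay into one DM particle or antiparticle plus ordinary matter. The
minimal model of \cite{nb} satisfies (i)--(iii).

A mass term joins only opposite dark charges. By (ii), there are equally many
fermions with dark charges $d$ and $-d$. This is the only consequence of
massiveness used for the necessary conditions in this section. They thus hold
for radiative masses and masses from higher dimensional operators as well.

\subsection{The unit of $B-L$ breaking}

Conditions (i) and (ii) force $k$ to be even. To see this, put $x_a=q_a/s$ and
suppose that $k$ is odd. Fermions with $d\neq\frac12$ form pairs with
$x+x'\in\mathbb Z$, and those with $d=\frac12$ have $x\in\mathbb Z$. Hence
$\sum x_a$ is an integer. But \eqref{anom} gives $\sum x_a=N_gk/2$, which is
not. This explains why some new fermions are neutral under the remnant in
\cite{mppz,gmv}, where $k=1$, and in the second model of \cite{nb}, where $k=3$.

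From now on $k=2p$, so that $s=1/p$, $x_a=pq_a$ and $d_a=x_a$ mod 1. With
$f(x)=(x^3-x)/6$, the conditions \eqref{anom} become
\begin{equation}
\sum_a x_a=N_gp,\qquad \sum_a f(x_a)=N_gf(p)\in\mathbb Z .
\label{anom2}
\end{equation}
Let $N$ be the least common denominator of the $d_a$, so that the remnant acts
on the fermions as $Z_N$. For $1\le r\le N/2$, the fermions with $d=\pm r/N$
form the \emph{species} $r$. The labels $r$ that occur, together with $N$, have
greatest common divisor 1. The \emph{index} $A_r$ is the sum of $x_a$ over the
species. It is an integer for $r\ne N/2$ by pairing, and then for $r=N/2$ by
\eqref{anom2}. In particular every species has an even number of members.
Finally, define
\begin{equation}
\widetilde N=N\quad(N\ \text{odd}),\qquad \widetilde N=2N\quad(N\ \text{even}).
\end{equation}

\subsection{The allowed remnant symmetries}

We call a spectrum \emph{chiral} if no two charges are opposite. A set of
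fermions is \emph{irreducible} if the allowed renormalisable mass terms connect
all its members.

\medskip\noindent\textbf{Result 1.} \emph{Fix $p$, $N$, a set of species and
integers $A_r$ as above. An anomaly-free spectrum obeying (i) and (ii) with these
data exists if and only if}
\begin{equation}
\sum_r A_r=N_gp,\qquad \sum_r A_r\,r^2\equiv0 \pmod{\widetilde N}.
\label{main}
\end{equation}
\emph{It can then be chosen chiral, with each species irreducible and all masses
due to Yukawa couplings to one singlet $\phi$ of charge $1/p$.}
\medskip

We first prove necessity. Arrange the species $r$ in pairs
$(x,x')=(d+m,\,-d-m')$, with $d=r/N$ and integers $m,m'$. Such a pair contributes
$m-m'$ to $A_r$ and $f(d+m)-f(d+m')$ to $\sum f$. The latter telescopes into
$|m-m'|$ terms $D(d+j)$, with $j$ an integer, each taken with the sign of
$m-m'$. Here
\[
D(z)=f(z+1)-f(z)=\tfrac12z(z+1).
\]
So there are integers $g_{rj}$ with
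\begin{equation}
A_r=\sum_jg_{rj},\qquad \sum_af(x_a)=\sum_{r,j}g_{rj}\,D(r/N+j).
\end{equation}
Expanding the product gives
\[
2N^2D(r/N+j)=r(r+N)+2Nc_{rj},\qquad c_{rj}=rj+\tfrac12Nj(j+1)\in\mathbb Z .
\]
The second equation of \eqref{anom2} therefore reads
\begin{equation}
\sum_rA_r\,r(r+N)+2N\sum_{r,j}g_{rj}c_{rj}=2N^2N_gf(p),
\label{exact}
\end{equation}
and implies
\begin{equation}
\sum_rA_r\,r(r+N)\equiv0\pmod{2N}.
\label{cong}
\end{equation}
For odd $N$ each $r(r+N)$ is even, so \eqref{cong} is equivalent to
$\sum A_rr^2\equiv0$ mod $N$. For even $N$, either of the congruences
\eqref{main} and \eqref{cong} makes $\sum A_rr^2$ even. Then $\sum A_rr$ is
even, the term $N\sum A_rr$ drops out mod $2N$, and the two are again
equivalent.

For sufficiency, assume \eqref{main}, and hence \eqref{cong}. We have
$c_{r0}=0$, $3c_{r1}-c_{r2}=r$ and $c_{r2}-2c_{r1}=N$. The numbers $c_{r1}$ and
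$c_{r2}$ of all the species thus generate $\mathbb Z$. Choose $g_{r1},g_{r2}$ to
solve \eqref{exact}, choose $g_{r0}$ to reproduce $A_r$, and set the other
$g_{rj}$ to zero. Now add $C\,(1,-3,3,-1)$ to $(g_{r0},\dots,g_{r3})$. This
changes neither sum, because $c_{rj}$ is quadratic in $j$. For a large integer
$C$ the signs become $(+,-,+,-)$. For $j=0,1,2,3$ respectively, take $|g_{rj}|$
copies of the pairs
\begin{equation}
(d+1,\,-d),\quad(d+1,\,-d-2),\quad(d+3,\,-d-2),\quad(d+3,\,-d-4).
\label{chain}
\end{equation}
This spectrum satisfies \eqref{anom2} and has no opposite charges. Every pair
has $x+x'=\pm1$ and gets a mass from $\phi^\dagger$ or $\phi$. Consecutive pairs
share a charge, so each species is irreducible. This proves Result 1.

Reducing the anomaly of massive fermions modulo $N$ is the method of Ib\'a\~nez
and Ross \cite{ir}, and the integrality of $f$ was used to build anomaly-free
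sets in \cite{bds}. The usual discrete anomaly conditions \cite{ir,hsieh}
constrain the light fermions, which here are neutral. Equation \eqref{main}
constrains the heavy ones. It can be read as a $Z_N$ analogue of anomaly
cancellation among the zero modes of a cosmic string \cite{witten}, although the
proof does not use this.

Under (iii) there is one species, with $r$ coprime to $N$ and $A_r=N_gp$. We
obtain:

\medskip\noindent\textbf{Result 2.} \emph{An anomaly-free spectrum obeying
(i)--(iii), with remnant $Z_N$ and breaking unit $1/p$, exists if and only if}
\begin{equation}
\widetilde N\ \text{ divides }\ N_g\,p .
\label{div}
\end{equation}
\emph{If all vevs carry integer $B-L$, then $p=1$ and $N$ divides $N_g$. For
three generations the remnant is then $Z_3$.}
\medskip

Section \ref{sec:general} shows that every case of \eqref{div} is realised by a
renormalisable model with one-loop neutrino masses. Condition (iii) cannot be
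dropped from Result 2, as the appendix shows.

If one singlet gives all the masses at tree level, the fermions must also be
numerous. A non-zero term in the determinant of their mass matrix defines a
permutation $\pi$ with $|x_a+x_{\pi(a)}|\le1$. Summing over $a$ gives
\begin{equation}
n\ge2N_gp .
\label{count}
\end{equation}
A similar count appears for Dirac neutrinos in \cite{wwhh}. The neutrino mass
operator is $\ell\ell HH\phi^{2p}$, of dimension $5+2p$.

We now set $N_g=3$ and collect the consequences in table \ref{tab:N}. A
self-conjugate DM particle in the loop needs $N=2$, and so $p$ must be a multiple
of 4. The resulting bound $n\ge24$ is attained by ten fermions of charge
$\frac18$, seven of charge $\frac78$ and seven of charge $-\frac58$, with $\phi$
of charge $\frac14$. Indeed $10+49-35=3\cdot8$ and $10+7(343-125)=3\cdot8^3$.

\begin{table}[h]
\centering
\begin{tabular}{|l|cccccccc|}
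\hline
$N$ & 2&3&4&5&6&7&8&9\\ \hline
Smallest $p$ & 4&1&8&5&4&7&16&3\\
Lower bound on $n$ & 24&6&48&30&24&42&96&18\\
Lowest operator dimension & 13&7&21&15&13&19&37&11\\ \hline
\end{tabular}
\caption{Consequences of Result 2 for three generations. The last two rows
assume one Higgs singlet.}
\label{tab:N}
\end{table}

\section{The Minimal Model}
\label{sec:min}

In this section and the next we assume (i)--(iii), that $B-L$ is broken by SM
singlets, and that the new fermions get their masses at tree level from
renormalisable terms. When $p=1$ we write $\xi$ for fermions with
$q\equiv\frac23$ and $\chi$ for those with $q\equiv\frac13$ mod 1.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
Model & $3q$ of the $\xi$ & $3q$ of the $\chi$ & One-loop rank of $m_\nu$\\ \hline
I   & $2,2,-1$        & $1,1,4$           & 2\\
IIa & $5,5,5,5,5$     & $-2,-2,-2,-2,-8$  & 3\\
IIb & $5,5,-1,-1,-7$  & $-2,-2,4,4,4$     & 3\\
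IIc & $5,-1,11,17,17$ & $-2,4,-8,-14,-20$ & 2\\ \hline
\end{tabular}
\caption{Fermion content of the models with one Higgs singlet. In each row the
entries sum to 9 and their cubes to 81. Ranks are for generic couplings.}
\label{tab:f}
\end{table}

\medskip\noindent\textbf{Result 3.} \emph{(a) At least four fermions are needed.
If $n=4$, at most two singlets break $B-L$, and there is no physical Goldstone
boson at tree level, then the spectrum is that of \cite{pry,nb}. (b) With one
singlet, $n\ge6$, and the only spectrum with $n=6$ is spectrum I of table
\ref{tab:f}.}
\medskip

For (a), recall that $n$ is even. Two charges with sum 3 have cubes summing to
at least $27/4$, so $n\ge4$. For $n=4$ one singlet is excluded by \eqref{count}.
With two singlets, taken with positive charges, the Goldstone boson is absent only
if a term $\phi_1^j\phi_2^\dagger$ with $j\le3$ is allowed. Their charges are then
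$1/p$ and $j/p$. The argument for \eqref{count} gives $6p\le4j$, so $p\le2$, and
$N=3$ by Result 2.

The fermions thus form two massive pairs $x=a_i/2\pm z_i$, with
$a_i\in\{0,\pm1,\pm j\}$ and $6z_i\in\mathbb Z$. They obey
\[
a_1+a_2=3p,\qquad \sum_i\left(a_i^3/4+3a_iz_i^2\right)=3p^3 .
\]
The case $(a_1,a_2)=(3,0)$ has no real solution. The case $(3,3)$ needs
$(6z_1)^2+(6z_2)^2=42$, which has no integer solution. The case $(1,2)$ needs
$(6z_1)^2+8(3z_2)^2=9$, where $3z_2$ is an integer, non-zero by (ii). This gives
the charges $(\frac23,\frac13,\frac43,\frac23)$.

For (b), and for later use, let $n\le10$. Then $p=1$ by \eqref{count}, and $N=3$.
A non-singular mass matrix pairs the $\xi$ with the $\chi$ so that
$q_\xi+q_\chi=\epsilon\in\{0,\pm1\}$. Pairs with $\epsilon=0$ do not contribute
to the anomalies. The others can be written as
\begin{equation}
q_\xi=\frac{y+3\epsilon}{6},\qquad q_\chi=-\frac{y-3\epsilon}{6},\qquad
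y\equiv1\pmod 6 ,
\label{pairs}
\end{equation}
and have $q_\xi^3+q_\chi^3=\epsilon(y^2+3)/12$. Equation \eqref{anom} becomes
\begin{equation}
\sum\epsilon=3,\qquad\sum\epsilon\,y^2=27 .
\label{27}
\end{equation}
For three pairs, every $\epsilon$ is $+1$ and $y=(1,1,-5)$. This is spectrum I,
and Result 3 follows.

\subsection{Lagrangian}

Model I contains $\xi_{1,2}(\frac23)$, $\xi_3(-\frac13)$, $\chi_{1,2}(\frac13)$
and $\chi_3(\frac43)$, together with the scalars in table \ref{tab:s}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Field & $SU(2)_L\times U(1)_Y$ & $B-L$, model I & $B-L$, models II\\ \hline
$\phi$   & $(1,0)$   & $1$    & $1$\\
$\eta_1$ & $(2,1/2)$ & $1/3$  & $-2/3$\\
$\eta_2$ & $(2,1/2)$ & $-1/3$ & $5/3$\\
$S$      & $(1,0)$   & absent & $2/3$\\ \hline
\end{tabular}
\caption{New scalars. Only $\phi$ has a vev.}
\label{tab:s}
\end{table}

The most general renormalisable new terms are, with $a,b=1,2$,
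\begin{align}
-\mathcal L_Y&=Y_{ia}(\ell_i\cdot\eta_1)\xi_a+Y'_i(\ell_i\cdot\eta_2)\chi_3
+h_{ab}\phi^\dagger\xi_a\chi_b+h_3\phi^\dagger\xi_3\chi_3+\mu_b\xi_3\chi_b
+{\rm h.c.},\\
V&=V_0+\left[\lambda(H^\dagger\eta_1)(H^\dagger\eta_2)+{\rm h.c.}\right].
\end{align}
Here $V_0$ contains all terms invariant under a separate rephasing of each
multiplet. We take $\langle H^0\rangle=v/\sqrt2$ and
$\langle\phi\rangle=u/\sqrt2$, so that $M_{Z_{BL}}=g_{BL}u$. The dark scalars
have no vev when their squared masses and the quartic couplings in $V_0$ are
positive and $\lambda$ is small. After diagonalising $h_{ab}$, the mass term is
$\xi^TM\chi$ with
\begin{equation}
M=\begin{pmatrix}m_1&0&0\\0&m_2&0\\ \mu_1&\mu_2&m_3\end{pmatrix}.
\end{equation}
It describes three massive Dirac fermions, which all mix.

\subsection{Neutrino mass}

The loop is of the Dirac type introduced in \cite{mpr} and studied in
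\cite{hhms}. We write it in a form that covers all our models. Let $Y$ and $Y'$
be the matrices coupling $\ell\eta_1$ to the $\xi$ and $\ell\eta_2$ to the
$\chi$. Let $\mathcal M^2$ be the Hermitian mass matrix of the neutral dark
scalars $(\eta_1^0,\eta_2^{0*},\dots)$, with eigenvalues $\tilde m_\alpha^2$.
The loop is the integral of the chirality-flipping fermion propagator times the
scalar propagator. In terms of the Euclidean momentum squared $t$, and up to an
overall sign, it gives
\begin{equation}
m_\nu=YKY'^T+Y'K^TY^T,\qquad
K=\int_0^\infty\frac{t\,dt}{16\pi^2}\,M^*(t+M^TM^*)^{-1}
\left[(t+\mathcal M^2)^{-1}\right]_{12}.
\label{mnu}
\end{equation}

In model I, $\mathcal M^2_{12}=\lambda v^2/2$. For real parameters and to first
order in $\mu_a$,
\begin{equation}
K_{a3}=\frac{\lambda v^2m_am_3\mu_a}{32\pi^2}\int_0^\infty
\frac{t\,dt}{(t+m_a^2)(t+m_3^2)(t+\tilde m_1^2)(t+\tilde m_2^2)}\neq0 .
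\end{equation}
Only $\chi_3$ couples to $\eta_2$. For any $\mu_a$ we therefore have
\begin{equation}
m_\nu=WY'^T+Y'W^T,\qquad W_i=\sum_aY_{ia}K_{a3}.
\label{rank2}
\end{equation}
This has rank at most two, so the lightest neutrino is massless at one loop.
There is no other restriction. Any symmetric matrix of rank two is
$e_1e_1^T+e_2e_2^T$ for two complex vectors $e_{1,2}$, and is reproduced by
$W=\rho(e_1+ie_2)/\sqrt2$ and $Y'=(e_1-ie_2)/(\sqrt2\rho)$ for any $\rho\neq0$.

For a common mass $m$ the integral gives
$K_{a3}=\lambda v^2\mu_a/(192\pi^2m^2)$. With $m=3$~TeV, $\mu_a=300$~GeV and
$\lambda=10^{-2}$ this is about 10~keV. The observed masses then need Yukawa
couplings of order $10^{-3}$.

Three new scalar multiplets is the minimum for a one-loop mass. One singlet must
break $B-L$, and one dark doublet $\eta$ must couple the leptons to the new
fermions. With nothing else, the loop could close only through
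$(H^\dagger\eta)^2$. That term requires $\eta$ to have zero $B-L$, in which case
it is not dark.

\section{Chiral non-Minimal Models}
\label{sec:chiral}

Model I has bare masses $\mu_a$, which the gauge symmetry does not protect. We
now require a chiral spectrum.

\medskip\noindent\textbf{Result 4.} \emph{With one Higgs singlet, a chiral
spectrum has $n\ge10$. There are exactly three irreducible chiral spectra with
$n=10$, namely IIa, IIb and IIc of table \ref{tab:f}.}
\medskip

A chiral spectrum has no pair with $\epsilon=0$, so \eqref{27} makes the number
of pairs odd. Spectrum I is not chiral, and hence $n\ge10$. For $n=10$ there are
four pairs with $\epsilon=+1$, labelled $y_1,\dots,y_4$, and one with
$\epsilon=-1$, labelled $w$.

Place each $\xi$ at the position $6q$ and each $\chi$ at $-6q$. The positions lie
on a lattice of spacing 6, and the pair \eqref{pairs} occupies $y\pm3$. Chirality
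means that no position holds both a $\xi$ and a $\chi$. Yukawa couplings join a
$\xi$ and a $\chi$ at neighbouring positions. Irreducibility therefore means that
the occupied positions are consecutive and alternate between $\xi$ and $\chi$.

It follows that $y_i=w+6o_i$ with odd $o_i$. The values taken by the $o_i$ are
consecutive odd numbers, since a missing intermediate value would leave two
positions to fill, and the pair $w$ can fill only one. They include $1$ or $-1$,
since otherwise the pair $w$ is disconnected. With $P_1=\sum o_i$ and
$P_2=\sum o_i^2$, equation \eqref{27} becomes
\begin{equation}
(w+2P_1)^2=9+4P_1^2-12P_2 .
\label{disc}
\end{equation}
By reversing all signs if necessary we may take $P_1\ge0$, provided that we
accept $w\equiv\pm1$ mod 6. If some $o_i$ is negative, at most three are
positive, and the Cauchy--Schwarz inequality gives $P_1^2\le3(P_2-1)$. The right
side of \eqref{disc} is then negative. Eight cases remain:
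\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$o_1o_2o_3o_4$ &1111&1113&1133&1333&1135&1335&1355&1357\\ \hline
Right side of \eqref{disc}&25&9&25&73&$-23$&57&73&25\\
Integer roots $w$ prime to 3&$-13$&none&$-11$&none&none&none&none&$-37$\\ \hline
\end{tabular}
\end{center}
Restoring the signs, $(y_1,\dots,y_4;w)$ is $(7,7,7,7;13)$, $(7,7,-5,-5;-11)$ or
$(7,-5,19,31;37)$. These are IIa, IIb and IIc. In each the positions are
consecutive and alternate, which proves Result 4.

\subsection{Lagrangian and neutrino mass}

All three spectra contain the pair $(\frac53,-\frac23)$, so the same scalars of
table \ref{tab:s} serve for all of them. The doublet $\eta_1$ couples $\ell$ to
the fermions of charge $\frac53$, and $\eta_2$ couples $\ell$ to those of charge
$-\frac23$. By irreducibility, every other fermion enters the loop through mass
insertions. In IIb and IIc the singlet $S$ also couples to some $\xi\xi$ and
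$\chi\chi$ pairs, which does not affect $m_\nu$ at one loop. The most general
potential is
\begin{equation}
V=V_0+\left[\mu_S(H^\dagger\eta_1)S
+\kappa(H^\dagger\eta_2)S^\dagger\phi^\dagger+{\rm h.c.}\right],
\end{equation}
where $\mu_S$ and $\kappa$ can be taken real. In the basis
$(\eta_1^0,\eta_2^{0*},S^*)$ we have $\mathcal M^2_{12}=0$,
$\mathcal M^2_{13}=\mu_Sv/\sqrt2$ and $\mathcal M^2_{23}=\kappa vu/2$. Therefore
\begin{equation}
\left[(t+\mathcal M^2)^{-1}\right]_{12}
=\frac{\mu_S\,\kappa\,v^2u}{2\sqrt2\,\prod_{\alpha=1}^3(t+\tilde m_\alpha^2)} .
\label{prop}
\end{equation}
This has a fixed sign. When $M$ is diagonal in the pairing \eqref{pairs}, each
pair $(\frac53,-\frac23)$ thus contributes to \eqref{mnu} an arbitrary matrix of
the form \eqref{rank2}. Models IIa and IIb have at least two such pairs and can
reproduce any $m_\nu$. In IIc only one $\xi$ and one $\chi$ couple to the
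leptons. Its $m_\nu$ has the form \eqref{rank2} for every $M$, so this chiral
model keeps the massless neutrino predicted in \cite{nb}.

These spectra cannot do with fewer scalars. Two doublets are needed, to couple to
a $\xi$ and to a $\chi$. Without a third dark multiplet they must be joined by
$(H^\dagger\eta_1)(H^\dagger\eta_2)$, which requires $q_\xi+q_\chi=2$. But the
fermion line has an odd number of mass insertions, each of charge $\pm1$, so
$q_\xi+q_\chi$ is odd.

\subsection{Arbitrary $N$ and $p$}
\label{sec:general}

The same construction completes the spectrum \eqref{chain} for every solution of
\eqref{div}. In units of $1/p$, take doublets $\eta_1,\eta_2$ of charges $p-d-1$
and $p+d$, and singlets $S_j$ of charges $d-p+2j-1$ for $j=1,\dots,p$. All are
dark. The doublets couple $\ell$ to the first pair in \eqref{chain}, and the
potential contains
\[
(H^\dagger\eta_1)S_1,\qquad S_j^\dagger S_{j+1}\phi^{\dagger2},\qquad
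(H^\dagger\eta_2)S_p^\dagger\phi^\dagger .
\]
Keep only these mixing terms and take $M$ diagonal. The numerator of
\eqref{prop} is replaced by the product of the mixings along the chain, so again
$K\neq0$. Since $g_{r0}\ge2$ for large $C$, any $m_\nu$ can be reproduced. By
continuity this remains true when the other allowed couplings are small.

\section{Dark Matter}
\label{sec:dm}

In each model all dark particles have the same charge up to sign and are linked
by mixing and Yukawa couplings. For generic parameters only the lightest is
stable. It can be a Dirac fermion. In models II it can also be a complex scalar
that is mostly $S$. Its doublet admixtures vanish with $\mu_S$ and $\kappa$, a
limit which restores lepton number, so they are naturally small. Scalar DM thus
needs no second model and no higher dimensional operator.

The rest of this section is an estimate, on which Results 1--4 do not depend.
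Consider DM of mass $m_X$ with $g_X$ spin states. Let it annihilate through a
narrow resonance with $g_R$ spin states and mass $2m_X/\sqrt{1-\beta^2}$, where
$\beta^2\ll1$. Let the resonance decay mainly into SM particles, with partial
width $\Gamma_X$ into DM. We assume kinetic equilibrium and neglect
coannihilation. With $\zeta=m_X/T$, detailed balance gives \cite{res}
\begin{equation}
\langle\sigma v\rangle\simeq\frac{g_R}{g_X^2}(4\pi\zeta)^{3/2}
\frac{\Gamma_X}{m_X^3}\,e^{-\zeta\beta^2},\qquad
J\equiv\int_{\zeta_F}^\infty\frac{\langle\sigma v\rangle}{\zeta^2}\,d\zeta
\simeq\frac{8\pi^2g_R\Gamma_X}{g_X^2\,\beta\,m_X^3}\,
{\rm erfc}\big(\beta\sqrt{\zeta_F}\big).
\end{equation}
Counting particles and antiparticles, and taking $g_*\simeq100$, the abundance is
$\Omega_{\rm DM}h^2\simeq1.8\times10^{-11}\,{\rm GeV}^{-2}/J$.

For a fermion the resonance is $Z_{BL}$. The vector and axial charges are
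$Q_{V,A}=(\langle q_\xi\rangle\mp\langle q_\chi\rangle)/2$, averaged over the
mass eigenstate, and
$\Gamma_X\simeq g_{BL}^2M_{Z_{BL}}\beta(\frac32Q_V^2+\beta^2Q_A^2)/(12\pi)$.
For the scalar we use the radial mode of $\phi$ and the coupling
$\lambda_{S\phi}|S|^2|\phi|^2$, for which
$\Gamma_X\simeq\lambda_{S\phi}^2u^2\beta/(32\pi m_X)$. This mode decays mainly
into SM particles if the coupling of $|H|^2|\phi|^2$ is at least as large as
$\lambda_{S\phi}$. We find
\begin{equation}
J_{\rm fermion}\simeq\frac{4\pi}{u^2}\Big(\tfrac32Q_V^2+\beta^2Q_A^2\Big)
{\rm erfc}\big(\beta\sqrt{\zeta_F}\big),\qquad
J_{\rm scalar}\simeq\frac{\pi\lambda_{S\phi}^2u^2}{4m_X^4}\,
{\rm erfc}\big(\beta\sqrt{\zeta_F}\big).
\label{J}
\end{equation}
Table \ref{tab:b} lists three points at which \eqref{J} gives
$\Omega_{\rm DM}h^2\approx0.1$. All satisfy the LEP bound $u\gtrsim7$~TeV
\cite{lep}.

\begin{table}[h]
\centering
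\begin{tabular}{|l|l|c|c|c|}
\hline
DM & Couplings & $u$ (TeV) & $\beta$ & $\sigma_{\rm SI}$ (cm$^2$)\\ \hline
Fermion, I   & $Q_V=1/6$, $Q_A=1/2$ & 30  & 0.18 & $4\times10^{-48}$\\
Fermion, IIa & $Q_V=7/6$, $Q_A=1/2$ & 100 & 0.27 & $1.5\times10^{-48}$\\
Scalar, II   & $\lambda_{S\phi}=2\times10^{-3}$ & 100 & 0.125 & $5\times10^{-49}$\\
\hline
\end{tabular}
\caption{Analytic estimates for $m_X=3$~TeV and $\zeta_F=25$. The last column is
the $Z_{BL}$ contribution \eqref{sigma}.}
\label{tab:b}
\end{table}

\section{Direct Detection of Dark Matter}
\label{sec:dd}

By Result 2, DM in the loop cannot be self-conjugate when the Higgs charges are
integers. In particular, the degenerate Majorana pairs of \cite{nb} are Dirac
fermions, as in \cite{pry}, and no correction can split them. Exchange of
$Z_{BL}$ then gives a spin independent cross section per nucleon with no velocity
suppression. At tree level, and neglecting kinetic mixing,
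\begin{equation}
\sigma_{\rm SI}=\frac{\mu_{Xn}^2Q_V^2}{\pi u^4}
\simeq1.1\times10^{-48}\,{\rm cm}^2\;Q_V^2\left(\frac{100\ {\rm TeV}}{u}\right)^4 ,
\label{sigma}
\end{equation}
where $\mu_{Xn}$ is the reduced mass. For the scalar $|Q_V|\simeq2/3$, and $Z$
exchange is subdominant for doublet mixing angles below $10^{-3}$.

In the four-fermion model $Q_V$ vanishes at one value of the mixing angle
\cite{pry}. This cannot happen in model IIa. There every $\xi$ has charge
$\frac53$ and every $\chi$ has charge $-\frac23$ or $-\frac83$, so
\begin{equation}
\tfrac76\le Q_V\le\tfrac{13}6
\end{equation}
for all Yukawa couplings. Scalar exchange cannot cancel this signal, because the
interference has opposite signs for DM and anti-DM, which are equally abundant.
At fixed $u$, model IIa therefore has a minimum cross section for fermion DM.

The LZ limit \cite{lz} is $2.2\times10^{-48}$~cm$^2$ at 40~GeV and is more than
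ten times weaker at 3~TeV. The cross sections in table \ref{tab:b} lie below it.

\section{Results and Conclusion}
\label{sec:end}

We have found the exact condition \eqref{main} under which massive dark singlets
can cancel the anomalies of $U(1)_{B-L}$ while allowing Majorana neutrino masses.
When they share one dark charge it reduces to \eqref{div}, and every allowed case
is realised by a renormalisable scotogenic model with one Higgs singlet. With
integer Higgs charges, three generations leave $Z_3$ as the only possibility. The
spectrum used in \cite{nb} is the unique smallest member of this class with two
Higgs singlets and no Goldstone boson.

Model I obtains one-loop neutrino masses, stable DM and a massless neutrino with
the fewest possible scalars, at the price of two more Weyl fermions than
\cite{nb}. Models IIa, IIb and IIc are all the smallest irreducible chiral spectra
with one Higgs singlet, and each accommodates fermion or scalar DM.

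These statements concern SM singlet fermions. The vanishing neutrino mass is a
one-loop prediction, and the relic abundances are analytic estimates. A numerical
study of the parameter space remains to be done.

\appendix
\section{Six Fermions with Several Species}

If (iii) is dropped, six fermions with Yukawa masses from one Higgs singlet can
satisfy (i) and (ii) exactly when $N$ is odd and $N\neq1,5$.

Equality in \eqref{count} gives $p=1$ and three pairs $(1\pm z_i)/2$. The cubic
anomaly requires $\sum z_i^2=3$. Write $z_i=Z_i/Z_0$ with the least common
denominator $Z_0$. Then $\sum Z_i^2=3Z_0^2$ and $\gcd(Z_1,Z_2,Z_3)=1$. Reduction
mod 4 shows that all four integers are odd, and hence $N=Z_0$. Condition (ii)
fails exactly when some $Z_i=\pm N$.

We use three classical facts \cite{nt}. An integer $m>3$ with $m\equiv3$ mod 8
has $24h(-m)$ primitive representations as a sum of three squares, where $h$ is
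the class number. For $N>1$,
$h(-3N^2)=\frac N3\prod_{l|N}[1-(\frac{-3}{l})/l]$, with $l$ running over primes.
For odd $N$ with $\omega$ distinct prime factors, $2N^2$ has $4\cdot2^\omega$
primitive representations as a sum of two squares if all these primes are 1 mod
4, and none otherwise.

For odd $N=\prod l^e>1$ there are thus $8\prod l^{e-1}[l-(\frac{-3}{l})]$
triples. None violates (ii) unless every $l$ is 1 mod 4, in which case
$24\cdot2^\omega$ do. In that case an acceptable triple exists exactly when
\[
\prod_{l|N}\tfrac12\,l^{e-1}\left[l-\left(\tfrac{-3}{l}\right)\right]>3 .
\]
The factor for $l=5$ is $3\cdot5^{e-1}$, and the factor for any $l\ge13$ is at
least 6. The only exception is therefore $N=5$.

The solutions $\frac17(9,-2,6,1,4,3)$ and $\frac19(10,10,-1,-1,5,4)$ appear, as
charges of a dark $U(1)$, in the scans of \cite{wong,bcr}.

\end{document}
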